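\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\tH}{\widehat{H}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\renewcommand{\Vec}{\operatorname{Vec}}

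\begin{document}

\title[Obstructed symmetries of pointed modular categories]
{Classification of finite groups with an obstructed action on a pointed
modular category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups $G$ for which every action on a metric group
$(A,q)$ lifts to a braided action on the pointed modular category $\C(A,q)$.
They are exactly the groups whose Sylow $2$-subgroups embed in $U(2)$. In
particular, the conjecture that the $H^3$ obstruction vanishes for abelian
anyons is false, and the smallest group for which it fails is $\Z_2^3$. We also
show that the full orthogonal group of $n$ copies of the toric code acts on that
category if and only if $n\leq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Pointed modular categories have a complete description. As braided categories
they are the categories $\C(A,q)$ attached to metric groups, and the isomorphism
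classes of braided autoequivalences of $\C(A,q)$ form the orthogonal group
$O(A,q)$ \cite{JS}. A homomorphism $G\to O(A,q)$ comes from an action of $G$ on
the category precisely when a class
\[
O_3(A,q)\in H^3(G,\Hom(A,\CC^\times))
\]
vanishes. This is the first condition to check when one constructs a $G$-crossed
braided extension, and hence when one gauges the symmetry \cite{ENO,CGPW}.

For modular categories that are not pointed, the analogous class can be nonzero
\cite{FV}. In the pointed case it vanishes if $|A|$ or $|G|$ is odd, or if the
braiding is given by an invariant bicharacter. A conjecture from the theory of
symmetry-enriched topological phases asserts that it always vanishes; see
\cite{BBCW,BCH,LT}. The variant for a single time-reversal symmetry of order two
was proved in \cite{Or}. We know of no earlier counterexample.

We disprove the conjecture and find all finite groups for which it holds.

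\begin{theorem}\label{main}
Let $G$ be a finite group and let $n$ be a positive integer.
\begin{enumerate}
\item[(a)] The class $O_3(A,q)$ vanishes for every action of $G$ on every metric
group if and only if a Sylow $2$-subgroup of $G$ embeds in $U(2)$.
\item[(b)] The action of $O^+_{2n}(2)$ on the simple objects of
$\mathcal Z(\Vec_{\Z_2^n})$ lifts to a braided action on this category if and
only if $n\leq 5$.
\end{enumerate}
\end{theorem}

The category in (b) is known in physics as $n$ copies of the toric code. An
explicit counterexample, which can be checked with $4\times4$ matrices, is given
in Proposition \ref{explicit}.

Our argument has a parallel in the method used in \cite{BGH} to classify integral modular
categories of dimension $p^2q^2$. There a Tannakian subcategory turns the
problem into one about crossed extensions of pointed categories, and an unknown
category is compared with a known one by twisting with a $2$-cocycle of
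invertible objects. The twisting is now called zesting \cite{DGPRZ}. We use an analogous
twisting cocycle as an invariant. A hypothetical action differs from a standard
bilinear one by such a cocycle, and restriction to subgroups imposes incompatible
conditions on it. In (b) the relevant part of the cocycle describes a Tannakian
subcategory. In (a) the cocycle becomes a class in $H^6(G,\Z)$ that behaves like
the Euler class of a representation $G\to SU(3)$.

Several ingredients have earlier sources. Section \ref{positive} uses an
equivariant Moore space. Such spaces are the subject of a problem of Steenrod,
and they do not always exist \cite{Ca}. Torsion in the coinvariants of
Whitehead's functor $\Gamma$, which enters Proposition \ref{criterion}, was used
in \cite{HK} to study $4$-manifolds. Lemma \ref{clifford} is a form of the
classical fact that the Clifford group does not split \cite{BRW,Gr1}. Part (b)
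also relies on theorems of Dempwolff, Griess and Shimakura, which are stated in
Subsection \ref{toric}.

\section{Some general results}

This section defines the obstruction and reduces its vanishing to a question
about one module.

Throughout, $G$ is a finite group and cohomology groups are written additively.
We use Tate cohomology $\tH$, with its cup products and corestrictions, as in
\cite[Chapter VI]{Br}. For an abelian group $A$ put $A^\vee=\Hom(A,\CC^\times)$
and $A^*=\Hom(A,\Z)$. A {\bf $G$-lattice} is a $G$-module that is free of finite
rank over $\Z$.

A {\bf quadratic form} on $A$ is a function $q:A\to\CC^\times$ such that
$q(-a)=q(a)$ and $\langle a,a'\rangle=q(a+a')q(a)^{-1}q(a')^{-1}$ is a
bicharacter. If $A$ is finite and this bicharacter is nondegenerate, then $(A,q)$
is a {\bf metric group}. Let $C^i(A)$ be the group of normalized
$\CC^\times$-valued cochains and $Z^3_{ab}(A)$ the group of abelian $3$-cocycles
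$(\omega,c)$. By \cite{EM,JS} and the divisibility of $\CC^\times$, there is a
natural exact sequence
\begin{equation}\label{EMseq}
1\to A^\vee\to C^1(A)\to C^2(A)\to Z^3_{ab}(A)\to\Quad(A)\to 1,
\end{equation}
in which $(\omega,c)$ maps to the form $a\mapsto c(a,a)$. A pair above $q$ gives
the associator and the braiding of $\C(A,q)$.

Suppose that $G$ acts on $A$ and fixes $q$. The three connecting homomorphisms of
\eqref{EMseq} carry $q$ to the {\bf obstruction class}
$O_3(A,q)\in H^3(G,A^\vee)$. They follow the construction of a categorical
action. One first chooses elements of $C^2(A)$ that make each $g\in G$ into a
braided functor $T_g$. One then chooses monoidal isomorphisms
$T_gT_h\to T_{gh}$, which are elements of $C^1(A)$. Their failure to be
associative is a cocycle representing $O_3(A,q)$. So the action lifts to
$\C(A,q)$ if and only if $O_3(A,q)=0$, and the lifts then form a torsor over
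$H^2(G,A^\vee)$. We call $G$ {\bf unobstructed} if $O_3(A,q)=0$ for every action
of $G$ on a metric group.

\begin{lemma}\label{basic}
Let $A$ be a finitely generated $G$-module with an invariant quadratic form $q$.
\begin{enumerate}
\item[(a)] The class $O_3$ commutes with restriction to subgroups, and
$O_3(A',q\circ\phi)=\phi^*O_3(A,q)$ for every $G$-map $\phi:A'\to A$.
\item[(b)] We have $2O_3(A,q)=0$. Hence $O_3(A,q)$ vanishes if its restriction to
a Sylow $2$-subgroup does.
\item[(c)] If $G$ is unobstructed and the values of $q$ are $m$th roots of unity
for some $m$, then $O_3(A,q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the naturality of \eqref{EMseq}. For (b), the form $q^2$ is the image
of the invariant abelian cocycle $(1,\langle\,,\rangle)$. In (c), $q$ descends to
the finite module $B=A/mA$. It is therefore pulled back from the nondegenerate
invariant form $(b,\chi)\mapsto q(b)\chi(b)$ on $B\oplus B^\vee$, and (a)
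applies.
\end{proof}

Next we describe $O_3$ topologically. For a pointed $G$-space $Y$ and a
$G$-module $M$, put $\rH^*_G(Y,M)=H^*(EG\times_GY,BG;M)$. There is a spectral
sequence
\begin{equation}\label{ss}
H^i(G,\rH^j(Y,M))\Longrightarrow \rH^{i+j}_G(Y,M).
\end{equation}
A dot will denote a cup product followed by evaluation of homomorphisms.

Let $K_A$ be the simplicial abelian group model of $K(A,2)$, which is functorial
in $A$. Let $x\in\rH^2_G(K_A,A)=\Hom_G(A,A)$ correspond to the identity. By
\cite{EM}, the chain complex of $K_A$ is naturally quasi-isomorphic to an
iterated bar complex. The $\CC^\times$-valued cochains of the latter in degrees
$2$ and $3$, and its cocycles in degree $4$, are the three middle terms of
\eqref{EMseq}. Thus $H^4(K_A,\CC^\times)=\Quad(A)$, and $O_3(A,q)=d_3(q)$ in the
spectral sequence \eqref{ss} for $K_A$. Signs do not matter, by Lemma
\ref{basic}(b).

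Now let $A$ be a $G$-lattice. Then $K_A$ is homotopy equivalent to a product of
copies of $\CC P^\infty$. Its fourth homology is the lattice $\Gamma A$ of
symmetric tensors in $A\ot A$, and $x\cup x$ restricts on $K_A$ to the inclusion
$\iota:\Gamma A\to A\ot A$. For every $M$, \eqref{ss} gives an exact sequence
\begin{equation}\label{four}
0\to H^2(G,\Hom(A,M))\xrightarrow{\ \cdot x\ }\rH^4_G(K_A,M)\to
\Hom_G(\Gamma A,M)\xrightarrow{d_3}H^3(G,\Hom(A,M)).
\end{equation}
Put
\[
\kappa(A)=d_3(\id_{\Gamma A})\in H^3(G,\Hom(A,\Gamma A)).
\]
An invariant quadratic form on $A$ is a $G$-map $q:\Gamma A\to\CC^\times$, and
$O_3(A,q)=q_*\kappa(A)$ by naturality in $M$.

A {\bf test module} for $G$ is a $G$-lattice $A$ together with an exact sequence
\begin{equation}\label{test}
0\to\Z\to F_3\to F_2\to F_1\to F_0\to A\to0,
\end{equation}
where the $F_i$ are finitely generated free $\Z G$-modules. We write
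$u\in\Ext^4_G(A,\Z)=H^4(G,A^*)$ for the class of \eqref{test}. Test modules
exist, since one can dualize the beginning of a free resolution of $\Z$. A test
module for $G$ is also one for each subgroup.

\begin{lemma}\label{testlemma}
Let $(A,u)$ be a test module for $G$.
\begin{enumerate}
\item[(a)] For every $G$-module $M$ and every integer $i$, cup product with $u$
is an isomorphism $\tH^i(G,M)\to\tH^{i+4}(G,\Hom(A,M))$.
\item[(b)] Let $B$ be a $G$-module. A class $c\in H^3(G,B^\vee)$ is zero if
$\phi^*c=0$ for every $G$-map $\phi:A\to B$.
\item[(c)] For any other test module $(A',u')$ there is a $G$-map $\phi:A'\to A$
with $\phi^*u=u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence \eqref{test} splits over $\Z$, and each $\Hom(F_j,M)$ has trivial
Tate cohomology. This gives (a). In particular
\[
H_3(G,B)=\tH^{-4}(G,B)\cong\tH^0(G,\Hom(A,B)),
\]
naturally in $B$. So if $z\in H_3(G,A)$ corresponds to $\id_A$, every element of
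$H_3(G,B)$ has the form $\phi_*z$. Since $H^3(G,B^\vee)=H_3(G,B)^\vee$, we get
(b). Finally, free $\Z G$-modules are injective with respect to $\Z$-split
monomorphisms. The identity of $\Z$ therefore extends to a map between the two
sequences \eqref{test}, which proves (c).
\end{proof}

\begin{proposition}\label{criterion}
Let $A$ be a test module for $G$. Then $G$ is unobstructed if and only if
$\kappa(A)=0$.
\end{proposition}

\begin{proof}
Suppose that $\kappa(A)=0$ and that $G$ acts on a metric group $(B,q)$. For every
$G$-map $\phi:A\to B$ we have
$\phi^*O_3(B,q)=(q\circ\phi)_*\kappa(A)=0$. By Lemma \ref{testlemma}(b),
$O_3(B,q)=0$.

Suppose that $\kappa(A)\neq0$. Write $\kappa(A)=u\cup\kappa_0$, where $\kappa_0$
is a nonzero element of $\tH^{-1}(G,\Gamma A)$. This group is a subgroup of the
coinvariants $(\Gamma A)_G$, which are finitely generated. Hence there is a
homomorphism $q:(\Gamma A)_G\to\CC^\times$ with finite image and
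$q(\kappa_0)\neq1$. Then $q_*\kappa_0\neq0$ in $\tH^{-1}(G,\CC^\times)$, and so
$O_3(A,q)=u\cup q_*\kappa_0\neq0$. By Lemma \ref{basic}(c), $G$ is not
unobstructed.
\end{proof}

\section{Subgroups of $SU(3)$}\label{positive}

\begin{theorem}\label{su3}
Every finite subgroup $G$ of $SU(3)$ is unobstructed.
\end{theorem}

\begin{proof}
Let $S^6=\CC^3\cup\{\infty\}$, with base point $\infty$. Choose an equivariant
triangulation in which $\infty$ is a vertex and the stabilizer of each simplex
fixes it pointwise. Let $Y$ be the $2$-skeleton. The reduced homology of $Y$ is
concentrated in degree $2$, where it is the lattice $A_Y$ of simplicial
$2$-cycles.

A nontrivial element of $SU(3)$ fixes a subspace of complex dimension at most
$1$. So $G$ permutes the simplices of dimension at least $3$ freely. It also
preserves the orientation. The simplicial chain complex of $S^6$ thus gives an
exact sequence
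\[
0\to\Z\to C_6\to C_5\to C_4\to C_3\to A_Y\to0,
\]
which makes $A_Y$ a test module. We denote its class by $u_Y$.

Map $Y$ to the reduced free simplicial abelian group on its singular complex. The
homotopy groups of the latter are the reduced homology groups of $Y$. By
truncation and the Dold--Kan correspondence, it is joined to $K_{A_Y}$ by
equivariant weak equivalences. We obtain homomorphisms
\[
f^*:\rH^*_G(K_{A_Y},M)\to\rH^*_G(Y,M)
\]
that respect products, and a map of the spectral sequences \eqref{ss} that is the
identity on the row $j=2$. For $Y$ all other rows vanish. Taking
$M=\Gamma A_Y$, we get
\[
\kappa(A_Y)=f^*d_3(\id)=d_3(f^*\id)=0.
\]
Now apply Proposition \ref{criterion}.
\end{proof}

\begin{remark}\label{collapse}
Keep this notation and put $x_Y=f^*x$. Since the spectral sequence of $Y$ has one
nonzero row, multiplication by $x_Y$ is an isomorphism
\[
H^i(G,\Hom(A_Y,M))\cong\rH^{i+2}_G(Y,M)
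\]
for all $i$ and $M$. We will use this in the next section.
\end{remark}

The group $U(2)$ embeds in $SU(3)$ by $g\mapsto\diag(g,\det g^{-1})$. Theorem
\ref{su3} and Lemma \ref{basic}(b) therefore prove the ``if'' direction of
Theorem \ref{main}(a).

\section{Obstructed groups}

For a Klein four-group $V$, let $e_V\in H^6(V,\Z)$ be the Euler class of the sum
of its three nontrivial complex characters. This representation embeds $V$ in
$SU(3)$. For any basis $s,t$ of $H^1(V,\F_2)$, the reduction of $e_V$ modulo $2$
is
\begin{equation}\label{eV}
\bar e_V=(st(s+t))^2=s^4t^2+s^2t^4.
\end{equation}
Recall that $H^i(V,\Z)$ is killed by $2$ for $i>0$. For a test module $(A,u)$ we
write
\[
\theta=\iota^*(u\cup u)\in H^8(G,(\Gamma A)^*).
\]

\begin{lemma}\label{klein}
Let $A$ be a test module for a Klein four-group $V$. Then $\theta\cdot\nu=0$ in
$H^6(V,\Z)$ for every $\nu\in\tH^{-2}(V,\Gamma A)$.
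\end{lemma}

\begin{proof}
By Lemma \ref{testlemma}(c) and naturality, it suffices to treat one test module.
Let $V=\langle g\rangle\times\langle h\rangle$. The tensor product of the
periodic resolutions of the two factors begins
\[
0\to N\to(\Z V)^4\to(\Z V)^3\to(\Z V)^2\to\Z V\to\Z\to0.
\]
We take $A=N^*$, so that $(\Gamma A)^*=\Sym^2N$. The lattice $N$ has rank $9$,
and every nontrivial element of $V$ has trace $1$ on it.

Put $\sigma=1+g$ and $\tau=1+h$. Modulo $2$, the differential of the resolution
is $de_{i,j}=\sigma e_{i-1,j}+\tau e_{i,j-1}$, where terms with a negative index
are zero. Hence $N/2N$ has the basis
\[
a_i=de_{i,4-i}\quad(0\leq i\leq4),\qquad
b_i=\sigma\tau e_{i-1,4-i}\quad(1\leq i\leq4).
\]
With the convention $b_0=b_5=0$, we have $\sigma a_i=b_{i+1}$ and $\tau a_i=b_i$,
and $V$ fixes each $b_i$. In $\Sym^2(N/2N)$ this gives
\[
\sigma\tau(a_ia_j)=b_{i+1}b_j+b_ib_{j+1}\qquad(0\leq i<j\leq4).
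\]
The first terms run once through the ten quadratic monomials in $b_1,\dots,b_4$.
Each second term is zero or has a larger difference of indices than the first.
So these ten elements are linearly independent. Since $\sigma\tau$ spans the
socle of $\F_2V$, the elements $a_ia_j$ with $i<j$ generate a free module of
rank $10$.

Let $\mathcal O$ be the ring of $2$-adic integers. Lifting these generators gives
a map $(\mathcal OV)^{10}\to\Sym^2N\ot\mathcal O$ that is injective modulo $2$.
It splits over $\mathcal O$, and therefore over $\mathcal OV$. A complement has
rank $45-40=5$. A nontrivial element of $V$ has trace $(1^2+9)/2=5$ on $\Sym^2N$
and trace $0$ on the free summand, so it acts trivially on the complement.
Dualizing, we find
\[
\Gamma A\ot\mathcal O\cong\mathcal O^5\oplus(\mathcal OV)^{10}.
\]

Tensoring a lattice with $\mathcal O$ does not change the Tate cohomology of a
$2$-group. Thus $\tH^{-2}(V,\Gamma A)\cong H_1(V,\mathcal O)^5$ is generated by
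corestrictions from subgroups $C$ of order $2$. For such a class,
\[
\theta\cdot\cores(\nu')=\cores(\res(\theta)\cdot\nu')\in\cores H^6(C,\Z).
\]
As $C$ is a direct factor of $V$, restriction from $V$ to $C$ is surjective.
Hence $\cores H^6(C,\Z)=2H^6(V,\Z)=0$.
\end{proof}

The next result is where the twisting cocycle appears.

\begin{proposition}\label{euler}
If $G$ is unobstructed, there is a class $\epsilon\in H^6(G,\Z)$ whose
restriction to every Klein four-subgroup $V$ is $e_V$.
\end{proposition}

\begin{proof}
Let $(A,u)$ be a test module for $G$. By Proposition \ref{criterion} and
\eqref{four}, some class $\wp\in\rH^4_G(K_A,\Gamma A)$ restricts to
$\id_{\Gamma A}$ on $K_A$. The classes $\iota_*\wp$ and $x\cup x$ both restrict
to $\iota$. By \eqref{four} they differ by a twist:
\[
x\cup x-\iota_*\wp=\lambda\cdot x,\qquad\lambda\in H^2(G,\Hom(A,A\ot A)).
\]
By Lemma \ref{testlemma}(a), the class $(u\cup u)\cdot\lambda\in H^{10}(G,A^*)$
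equals $\epsilon u$ for a unique $\epsilon\in H^6(G,\Z)$. Put
$U=u\cdot x\in\rH^6_G(K_A,\Z)$. Multiplying the last display by $u\cup u$ gives
\begin{equation}\label{square}
U^2-\theta\cdot\wp=\epsilon U.
\end{equation}

Let $V\subseteq G$ be a Klein four-group, and restrict all classes to $V$. Embed
$V$ in $SU(3)$ as above, and take $Y$, $A_Y$, $u_Y$ and $x_Y$ from Section
\ref{positive}. Choose a $V$-map $\phi:A_Y\to A$ with $\phi^*u=u_Y$. We pull
\eqref{square} back along $K_{A_Y}\to K_A$ and then apply $f^*$. The class $U$
becomes $U_Y=u_Y\cdot x_Y$. By Remark \ref{collapse} and Lemma
\ref{testlemma}(a), the class $\wp$ becomes $(u_Y\cup\nu)\cdot x_Y$ for some
$\nu\in\tH^{-2}(V,\Gamma A)$. Therefore
\[
U_Y^2=(\epsilon|_V+\theta\cdot\nu)\,U_Y=\epsilon|_V\,U_Y,
\]
by Lemma \ref{klein}.

We compute $U_Y^2$ in a second way. The Thom class $\Theta$ generates
$\rH^6_V(S^6,\Z)$ and satisfies $\Theta^2=e_V\Theta$. The complex $S^6/Y$ has
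dimension $6$ and is free away from the base point, so $\rH^7_V(S^6/Y,\Z)=0$.
Hence $\Theta$ restricts to a generator of $\rH^6_V(Y,\Z)$. By Remark
\ref{collapse} and Lemma \ref{testlemma}(a), this group is
$\tH^0(V,\Z)\cong\Z/4\Z$, with generator $U_Y$. So $\Theta$ restricts to
$\pm U_Y$. Since $2e_V=0$, we get $U_Y^2=e_VU_Y$.

The same two results show that multiplication by $U_Y$ is injective on
$H^6(V,\Z)$. We conclude that $\epsilon|_V=e_V$.
\end{proof}

\begin{proposition}\label{twogroups}
Let $P$ be a finite $2$-group. Suppose that some $\epsilon\in H^6(P,\Z)$
restricts to $e_V$ on every Klein four-subgroup $V$. Then:
\begin{enumerate}
\item[(a)] $P$ has no subgroup isomorphic to $\Z_2^3$.
\item[(b)] The centralizer of every Klein four-subgroup of $P$ is abelian.
\item[(c)] $P$ embeds in $U(2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar\epsilon$ for the reduction of $\epsilon$ modulo $2$.

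(a) Suppose that $E\cong\Z_2^3$ is a subgroup, and let $w_i$ be the
Stiefel--Whitney classes of its real regular representation. Then $w_1=0$, and
$w_7$ is the product of the seven nonzero elements of $H^1(E,\F_2)$. On a
four-subgroup $V$, the total class restricts to $((1+s)(1+t)(1+s+t))^2$. So $w_6$
restricts to $\bar e_V$.

The polynomial $\bar\epsilon|_E-w_6$ therefore vanishes on all seven
four-subgroups, and is divisible by $w_7$. It has degree $6$, so it is zero. Wu's
formula now gives
\[
\Sq^1(\bar\epsilon|_E)=\Sq^1w_6=w_1w_6+w_7\neq0.
\]
This is impossible for the reduction of an integral class.

(b) Let $H$ be the centralizer of a four-subgroup $V$. By (a), every involution
of $H$ lies in $V$ and so is central in $H$. Suppose that $H$ is not abelian.
Choose $a\in H$ whose image in $H/Z(H)$ is a central involution, and $b\in H$
that does not commute with $a$. Then $v=[a,b]$ is a central involution. In
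$D=\langle a,b\rangle$ all squares are central, and any two noncommuting elements
have commutator $v$.

We choose $a$ and $b$ again inside $D$. Let $b$ have least order $2^n$ among the
noncentral elements of $D$, and let $a$, of order $2^m$, not commute with $b$.
Then $m\geq n\geq2$. Suppose that $v$ lies in both $\langle a\rangle$ and
$\langle b\rangle$. If $m>n$, then $ba^{2^{m-n}}$ is noncentral of order less
than $2^n$. If $m=n\geq3$, the same is true of $ab$, because $(ab)^2=a^2b^2v$.
Both contradict the choice of $b$, so $m=n=2$. After interchanging $a$ and $b$ if
necessary, we are thus in one of two cases:
\begin{enumerate}
\item[(i)] $\langle b^2\rangle$ contains an involution $v'\neq v$;
\item[(ii)] $a^2=b^2=v$. In this case let $v'$ be any involution of $V$ other
than $v$.
\end{enumerate}

Multiplication is a homomorphism $H\times\langle v'\rangle\to H$. The pullback of
$\bar\epsilon$ along it is a polynomial in the generator $t$ of
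$H^1(\langle v'\rangle,\F_2)$. Let $\alpha\in H^2(H,\F_2)$ be the coefficient of
$t^4$, and let $\widetilde H$ be the corresponding central extension of $H$ by
$\{\pm1\}$. By \eqref{eV}, $\alpha$ restricts to the nonzero class $s^2$ on
$\langle v\rangle$. So both lifts of $v$ have square $-1$.

We claim that if $g,h\in H$ commute and $v'\in\langle g\rangle$, then their lifts
commute. Indeed, the homomorphism
\[
\Z\times\Z\times\langle v'\rangle\to H,\qquad(i,j,c)\mapsto h^ig^jc,
\]
factors through $\Z\times\langle g\rangle$. Since $H^5(\langle g\rangle,\Z)=0$,
every class in $H^6(\Z\times\langle g\rangle,\Z)$ is inflated from
$\langle g\rangle$. So the pullback of $\alpha$ to $\Z\times\Z$ is inflated from
the second factor. It is therefore zero, which proves the claim.

Choose lifts $\tilde a,\tilde b$, and let $\tilde v$ be the lift of $v$ with
$\tilde a\tilde b\tilde a^{-1}=\tilde v\tilde b$. In both cases $\tilde b$
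commutes with $\tilde v$, and $\tilde b^2$ commutes with $\tilde a$. In case (i)
this is the claim for $(g,h)=(b,v)$ and $(g,h)=(b^2,a)$. In case (ii) it holds
because $\tilde v$, $\tilde a^2$ and $\tilde b^2$ agree up to sign. We obtain the
contradiction
\[
\tilde b^2=\tilde a\tilde b^2\tilde a^{-1}=\tilde v^2\tilde b^2=-\tilde b^2.
\]

(c) If every abelian normal subgroup of $P$ is cyclic, then $P$ is cyclic,
dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go}. All
these groups embed in $U(2)$. Otherwise, by (a), $P$ has a normal four-subgroup
$V$. Its centralizer $H$ has index at most $2$. By (a) and (b), $H$ is a product
of two cyclic groups, so we are done if $H=P$.

If $H\neq P$, exactly one involution $v\in V$ is central in $P$. As
$Z(P)\subseteq H$, it is the only central involution, and it lies in every
nontrivial normal subgroup. A character of $H$ with value $-1$ at $v$ then
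induces a faithful representation of $P$ of dimension $2$.
\end{proof}

If $G$ is unobstructed, we may restrict the class of Proposition \ref{euler} to a
Sylow $2$-subgroup and apply Proposition \ref{twogroups}(c). This completes the
proof of Theorem \ref{main}(a).

\begin{remark}
An abelian group is unobstructed exactly when it does not contain $\Z_2^3$, and
$\Z_2^3$ is the only obstructed group of order less than $16$. The symmetric
group $S_n$ is unobstructed exactly for $n\leq5$, and the alternating group $A_n$
exactly for $n\leq7$. An obstructed group need not contain $\Z_2^3$: the groups
$Q_8\times\Z_2$ and $\Z_4\rtimes\Z_4$ are nonabelian and have a central
four-subgroup, so Proposition \ref{twogroups}(b) applies.
\end{remark}

\subsection{Copies of the toric code}\label{toric}

Let $B=\F_2^n$ and $A=B\oplus B^\vee$, with $q(b,\chi)=\chi(b)$. Then
$\C(A,q)=\mathcal Z(\Vec_B)$ and $O(A,q)=O^+_{2n}(2)$. We use the trivial
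associator and the braiding $c((b,\chi),(b',\chi'))=\chi'(b)$. The group $GL(B)$
preserves $c$, so it acts by strict braided functors.

An alternating bicharacter $\psi$ on $B$ defines an isometry
\[
t_\psi(b,\chi)=(b,\chi\,\psi(b,-)).
\]
Choose a bicharacter $\beta$ with $\beta(b,b')\beta(b',b)^{-1}=\psi(b,b')$. The
pullback of $\beta$ to $A$ is a tensor structure that makes $t_\psi$ into a
braided functor.

Suppose that $R\subseteq GL(B)$ fixes $\psi$. For $g\in R$ there is a cochain
$\eta_g\in C^1(B)$ with
\begin{equation}\label{eta}
\frac{\eta_g(b+b')}{\eta_g(b)\eta_g(b')}=\frac{\beta(gb,gb')}{\beta(b,b')},
\end{equation}
because the right hand side is a symmetric cocycle. Regard $B^\vee$ as a right
module. The characters
\[
b\mapsto\eta_g(hb)\,\eta_h(b)\,\eta_{gh}(b)^{-1}\qquad(g,h\in R)
\]
form a $2$-cocycle, whose class $\cl_R(\psi)\in H^2(R,B^\vee)$ is independent of
the choices. We call it the {\bf Clifford class}. It is compatible with
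restriction to $R$-submodules of $B$, and it vanishes if $\beta$ is
$R$-invariant. In general, it vanishes exactly when the $\eta_g$ can be chosen so
that the automorphisms $e_b\mapsto\eta_g(b)e_{gb}$ give an action of $R$ on the
twisted group algebra $\CC_\beta[B]$.

\begin{lemma}\label{compare}
Suppose that the action of a subgroup $G\subseteq O(A,q)$ lifts to $\C(A,q)$, and
let $Q\subseteq G\cap GL(B)$ be a subgroup. Then there is a class
$\xi\in H^2(Q,B)$ such that
\[
\cl_R(\psi)=\psi(-,\xi|_R)
\]
whenever $t_\psi\in G$ and $R\subseteq Q$ fixes $\psi$.
\end{lemma}

\begin{proof}
Let the lift consist of functors $T_g$ and isomorphisms
$\gamma_{g,h}:T_gT_h\to T_{gh}$. Replacing the functors by isomorphic ones, we
may assume that $T_g$ is the strict functor for $g\in Q$, and that each
$T_{t_\psi}$ is of the form just described. For $g,h\in Q$, the isomorphism
$\gamma_{g,h}$ is then a character of $A$, and these characters form a
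$2$-cocycle. Their restrictions to $B^\vee\subseteq A$ are elements
$\xi_{g,h}\in B$. Let $\xi$ be the class of this cocycle.

Put $t=t_\psi$. Every $g\in R$ commutes with $t$, so we have monoidal
isomorphisms
\[
\eta_g=\gamma_{t,g}^{-1}\gamma_{g,t}:T_gT_t\to T_tT_g.
\]
View $\eta_g$ as a function on $A$. Being monoidal, it satisfies \eqref{eta} on
$B$. Associativity of $\gamma$ gives
\[
\eta_{gh}(a)\,\gamma_{g,h}(ta)=\gamma_{g,h}(a)\,\eta_g(ha)\,\eta_h(a)
\qquad(g,h\in R,\ a\in A).
\]
For $a=(b,1)$ we have
$\gamma_{g,h}(ta)\gamma_{g,h}(a)^{-1}=\psi(b,\xi_{g,h})$, and the lemma follows.
\end{proof}

\begin{remark}
The subgroup $B^\vee$ spans a Tannakian subcategory $\Rep(B)$ of $\C(A,q)$. Its
$Q$-equivariantization is the representation category of an extension of $Q$ by
$B$, and $\xi$ is the class of that extension. Each $t_\psi$ places a condition
on this one Tannakian group.
\end{remark}

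Let $B_0=\F_2^2\oplus\F_2^2$ and $\beta_0((p,r),(p',r'))=(-1)^{r\cdot p'}$, and
let $\psi_0$ be the associated alternating bicharacter. It is nondegenerate. We
identify $\CC_{\beta_0}[B_0]$ with the algebra of operators on $\CC^2\ot\CC^2$ by
\[
e_{(p,r)}=X^pZ^r=X_1^{p_1}X_2^{p_2}Z_1^{r_1}Z_2^{r_2},
\]
where $X_j$ and $Z_j$ are the Pauli matrices acting on the $j$th factor.
Conjugation by
\[
D_1=\diag(1,i)\ot1\qquad\text{and}\qquad D_2=\diag(1,1,1,-1)
\]
permutes the lines $\CC e_b$. It induces a Klein four-group
$R_0\subseteq GL(B_0)$ that fixes $\psi_0$.

\begin{lemma}\label{clifford}
We have $\cl_{R_0}(\psi_0)\neq0$.
\end{lemma}

\begin{proof}
Two algebra automorphisms that permute the lines $\CC e_b$ in the same way differ
by conjugation by some $e_b$. So if the class vanishes, there are matrices
$M_1=D_1X^pZ^r$ and $M_2=D_2X^{p'}Z^{r'}$ that are commuting involutions modulo
scalars. Modulo scalars, $Z_1$ and $Z_2$ commute with all the matrices involved,
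and
\[
D_1^2=Z_1,\qquad X^pD_1X^p=D_1Z_1^{p_1},\qquad
X^pD_2X^p=D_2Z_1^{p_2}Z_2^{p_1}.
\]
Thus $M_1^2=Z_1^{1+p_1}$ and $M_2^2=Z_1^{p'_2}Z_2^{p'_1}$, which forces $p_1=1$
and $p'=0$. The commutator of $M_1$ and $M_2$ is then $Z_1^{p_2}Z_2$ up to a
scalar. This is not a scalar matrix, a contradiction.
\end{proof}

\begin{proposition}\label{explicit}
Let $R_0$ act diagonally on $B=B_0\oplus B_0$, and put
\[
\psi_1(b,b')=\psi_0(b_1,b'_1),\qquad
\psi_2(b,b')=\psi_0(b_1,b'_2)\,\psi_0(b'_1,b_2),
\]
for $b=(b_1,b_2)$ and $b'=(b'_1,b'_2)$. The action of
$G=R_0\times\langle t_{\psi_1},t_{\psi_2}\rangle\cong\Z_2^4$ does not lift to
$\mathcal Z(\Vec_{\Z_2^8})$.
\end{proposition}

\begin{proof}
Suppose that it lifts, and apply Lemma \ref{compare} with $Q=R=R_0$. The form
$\psi_2$ comes from the invariant bicharacter $\psi_0(b_1,b'_2)$, so its Clifford
class vanishes. As $\psi_2$ is nondegenerate, $\xi=0$. Hence
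$\cl_{R_0}(\psi_1)=0$. Restricting to the first summand of $B$ contradicts Lemma
\ref{clifford}.
\end{proof}

To find the exact threshold we use two published results.

\begin{theorem}[\cite{De}]\label{dempwolff}
For $n\geq6$ we have $H^2(GL_n(2),\F_2^n)=0$.
\end{theorem}

\begin{theorem}[\cite{ADL,Gr2,Sh}]\label{voa}
The irreducible modules of the vertex operator algebra
$\mathbb V=V^+_{\sqrt2E_8}$ form, under fusion, an elementary abelian group of
order $2^{10}$. Their conformal weights modulo $\Z$ define a nondegenerate
quadratic form of plus type. The action on irreducible modules is an isomorphism
$\Aut(\mathbb V)\cong O^+_{10}(2)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
{\bf Case (i):} $n\geq6$. Suppose that the action of $O(A,q)$ lifts. Apply Lemma
\ref{compare} with $Q=GL(B)$. By Theorem \ref{dempwolff}, $\xi=0$. Write
$B=B_0\oplus\F_2^{n-4}$, let $R_0$ act trivially on the second summand, and let
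$\psi$ be the pullback of $\psi_0$. Then $\cl_{R_0}(\psi)=0$, and restriction to
$B_0$ contradicts Lemma \ref{clifford}.

{\bf Case (ii):} $n\leq5$. The algebra $\mathbb V$ is $C_2$-cofinite and rational
\cite{ABD,DJL}, so its modules form a modular category \cite{Hu}. The group
$\Aut(\mathbb V)$ acts on this category by braided functors, through pullback of
modules. By Theorem \ref{voa} the category is pointed. Its categorical dimensions
form an $O^+_{10}(2)$-invariant character of $\F_2^{10}$, so they all equal $1$.
The quadratic form of the braiding is therefore the one given by the conformal
weights. Thus the category is $\mathcal Z(\Vec_{\Z_2^5})$, and the action of
$O^+_{10}(2)$ lifts. For $n<5$, the metric group $(A,q)$ is an orthogonal summand
of the one for $n=5$, and Lemma \ref{basic}(a) applies.
\end{proof}

\begin{remark}
For $n=5$, Lemmas \ref{compare} and \ref{clifford} force $\xi\neq0$ in
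$H^2(GL_5(2),\F_2^5)$. So the Tannakian group in this case is the nonsplit
extension $2^5\cdot GL_5(2)$, known as the Dempwolff group.
\end{remark}

\subsection{Conclusions}

The vanishing conjecture holds for a finite group exactly when its Sylow
$2$-subgroups have a faithful complex representation of dimension $2$. Every
other finite group $G$ has an action on a metric group $(A,q)$ that is not
induced by any $G$-crossed braided extension of $\C(A,q)$. Such an action cannot
be gauged: it does not arise from de-equivariantizing a modular category by a
Tannakian subcategory $\Rep(G)$.

By Lemma \ref{basic}(a), the action of the full group $O(A,q)$ is obstructed
whenever six copies of the toric code form an orthogonal summand of $(A,q)$. We
have not determined all metric groups for which this action lifts, and we have
not treated symmetries that reverse the braiding.

\end{document}
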